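# Maximum Agreement Forest, One Tree at a Time: A Short Proof of the Factor 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Maximum Agreement Forest on two rooted binary trees has a 2-approximation algorithm. The algorithm cuts the first tree into as few compatible pieces as possible. It then splits these pieces as little as possible to make them disjoint in the second tree. Each step is solved exactly by a bottom-up recursion, and each adds at most OPT to the cost. The guarantee also holds against the linear program used in earlier proofs. The algorithm can be implemented in linear time, where the previous best was quadratic. The same argument gives factor 2 for unrooted trees (TBR distance), where the previous best factor was 3.

## 1. Introduction

Maximum Agreement Forest (MAF) asks for the least number OPT of edges that must be cut in each of two rooted binary trees to leave the same forest. The problem is NP-hard, and it computes the rooted subtree prune-and-regraft (rSPR) distance [4].

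**Previous results.** Early algorithms achieved factors 5 [2], 3 [3, 15, 21], 2.5 [18] and 7/3 [6]. The best known factor is due to Schalekamp, van Zuylen and van der Ster [17].

> **Theorem 1.** MAF on two rooted binary trees has a deterministic polynomial-time 2-approximation algorithm.

We know of three proofs; see [19] for a recent account of the literature.

- The original proof [17] analyses the "Red-Blue" algorithm. It maintains a feasible solution to the dual of a linear program through a long case analysis.
- Chen, Machida and Wang [7] give a cubic-time algorithm. Its analysis uses structures called keys and a search tree for the exact problem.
- Olver, Schalekamp, van der Ster, Stougie and van Zuylen [14] substantially shorten the Red-Blue proof and obtain quadratic time. Their algorithm has three refinement procedures and two further procedures that undo some of the cuts. The analysis again maintains a dual solution throughout.

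For two unrooted binary trees, the best factor we know of is 3, due to Whidden and Zeh [21]. Dempsey, van Iersel, Jones and Zeh [8] leave open whether factor 2, or any factor below 3, is achievable.

**What is new.** We prove Theorem 1 with a different algorithm. The new observation is that the disjointness constraints of the two trees can be enforced one after the other. Each of the two resulting problems is easy to solve exactly, and solving the second preserves what the first achieved. The proof needs no linear program, and no cut is ever undone.

Sections 2–4 contain the complete proof and rely on no outside result. The remaining sections prove the following additions, none of which is needed for Theorem 1.

> **Theorem 2.** Let $n$ be the number of leaves.
>
> (a) The cost of the algorithm's output is at most twice the value of the LP relaxation of [14, 17].
>
> (b) The algorithm can be implemented in $O(n)$ time.
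>
> (c) MAF on two unrooted binary trees, and hence the TBR distance, has an $O(n^2)$-time 2-approximation algorithm.

Part (a) recovers the integrality gap bound of [14, 17]. To our knowledge, parts (b) and (c) are new.

**Ideas taken from elsewhere.** Our second step is the classical small parsimony problem of Fitch [10] and Sankoff [16]. The first inequality in Proposition 4 is a form of the known fact that the parsimony scores of a character on two trees differ by at most their rearrangement distance [5, 9, 13]. We prove what we need of both.

## 2. Definitions

Let $T_1,T_2$ be rooted binary trees with the same leaf set $X$, and let $n=|X|$. Write $p\preceq q$ if node $p$ equals $q$ or is a descendant of $q$. Two nodes are *incomparable* if neither $p\preceq q$ nor $q\preceq p$.

For nonempty $A\subseteq X$, let $T_i[A]$ be the smallest subtree of $T_i$ that connects $A$. Its root is the lowest common ancestor $\operatorname{lca}_i(A)$. Suppressing its nodes with one child gives the tree $T_i|A$. The set $A$ is *compatible* if $T_1|A=T_2|A$ as leaf-labelled rooted trees.

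Two sets $A,B$ *overlap* in $T_i$ if $T_i[A]$ and $T_i[B]$ share a node. A partition of $X$ is *$T_i$-convex* if no two of its blocks overlap in $T_i$. The *cost* of a partition is its number of blocks minus one.

An *agreement forest* is a partition of $X$ into compatible sets that is both $T_1$-convex and $T_2$-convex. OPT is the least cost of an agreement forest. This is the formulation of [14, 17]. The rSPR distance is the special case in which an extra leaf is first attached as a sibling of the root in both trees.

We use three elementary facts.

**(F1)** *Deleting $k$ edges of $T_i$ and grouping the leaves by component gives a $T_i$-convex partition of cost at most $k$. Every $T_i$-convex partition of cost $k$ arises by deleting $k$ edges.*

The first statement is clear. For the second, grow the $k+1$ disjoint subtrees, one adjacent node at a time, until they cover all nodes. Then delete the $k$ edges between them.

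**(F2)** *Nonempty subsets of a compatible set $A$ are compatible. Two such subsets overlap in $T_1$ if and only if they overlap in $T_2$.*

Indeed, $T_1[A]$ and $T_2[A]$ are subdivisions of the same tree. Subdividing edges changes neither the restriction to a set of leaves nor whether two sets overlap.

**(F3)** *Let $v,w$ be siblings in $T_1$, and let $A,B$ be compatible sets of leaves below $v,w$ respectively. Then $A\cup B$ is compatible if and only if $\operatorname{lca}_2(A)$ and $\operatorname{lca}_2(B)$ are incomparable.*

Indeed, the root of $T_1|(A\cup B)$ splits the leaves into $A$ and $B$. The root of $T_2|(A\cup B)$ does the same exactly when these two nodes are incomparable.

## 3. The algorithm and its ratio

> **Step 1.** Find a minimum-cost $T_1$-convex partition $P$ of $X$ into compatible sets.
>
> **Step 2.** Return a minimum-cost $T_2$-convex refinement $Q$ of $P$.

The following lemma gives both feasibility and the ratio.

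**Lemma 3.** *Let $\{i,j\}=\{1,2\}$, and let $R$ be a $T_i$-convex partition into compatible sets. Every $T_j$-convex refinement of $R$ is an agreement forest.*

*Proof.* The blocks of the refinement are compatible by (F2). Take two of them. If they lie in different blocks of $R$, they do not overlap in $T_i$, because $R$ is $T_i$-convex. If they lie in the same block of $R$, then (F2) shows that they do not overlap in $T_i$, because they do not overlap in $T_j$. ∎

**Proposition 4.** *$Q$ is an agreement forest, and*
$$\operatorname{cost}(Q)\le \operatorname{cost}(P)+\mathrm{OPT}\le 2\,\mathrm{OPT}.$$

*Proof.* Lemma 3 with $R=P$ and $i=1$ shows that $Q$ is an agreement forest.

Let $F$ be an optimal agreement forest. It is a candidate in Step 1, so $\operatorname{cost}(P)\le\mathrm{OPT}$.

By (F1), $P$ arises by deleting $\operatorname{cost}(P)$ edges of $T_1$, and $F$ arises by deleting OPT edges of $T_1$. Delete both sets of edges. The resulting partition $G$ is $T_1$-convex, refines both $P$ and $F$, and has cost at most $\operatorname{cost}(P)+\mathrm{OPT}$.

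Lemma 3 with $R=F$ and $i=2$ shows that $G$ is also $T_2$-convex. So $G$ is a candidate in Step 2, and $\operatorname{cost}(Q)\le\operatorname{cost}(G)$. ∎

## 4. Solving the two steps

### Step 1: a greedy rule

Working upwards, assign to each node $u$ of $T_1$ a node $m(u)$ of $T_2$. For a leaf $x$, put $m(x)=x$. For a node $u$ with children $v,w$, apply this rule.

> If $m(v)$ and $m(w)$ are incomparable, let $m(u)$ be their lowest common ancestor.
>
> Otherwise name the children so that $m(v)\preceq m(w)$, delete the edge $uw$, and put $m(u)=m(v)$.

Let $D$ be the set of deleted edges.

**Lemma 5.** *The partition given by $T_1-D$ is an optimal solution to Step 1.*

*Proof. Feasibility.* Let $A_u$ be the set of leaves $x\preceq u$ connected to $u$ in $T_1-D$. In the first case of the rule $A_u=A_v\cup A_w$, and in the second $A_u=A_v$. By induction and (F3), $A_u$ is nonempty and compatible, and $\operatorname{lca}_2(A_u)=m(u)$. Every block is $A_u$ for the top node $u$ of its component. So all blocks are compatible, and the partition is $T_1$-convex by (F1).

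*Optimality.* Let $E$ be any set of edges of $T_1$ whose deletion leaves only compatible blocks. By (F1), it suffices to show that $|D|\le|E|$.

Let $B_u$ be the set of leaves $x\preceq u$ connected to $u$ in $T_1-E$. By (F2), it is empty or compatible. Call $u$ *good* if
$$B_u\neq\emptyset\quad\text{and}\quad m(u)\preceq\operatorname{lca}_2(B_u).$$
All leaves are good. Put $b_u=0$ if $u$ is good and $b_u=1$ otherwise.

For a node $u$ with children $v,w$, let $d_u\in\{0,1\}$ and $e_u$ count the edges among $uv,uw$ that lie in $D$ and in $E$ respectively. We claim that
$$d_u+b_u\le e_u+b_v+b_w. \tag{1}$$

Say that a child $z$ of $u$ *helps* if $z$ is good and $uz\notin E$. In that case $\emptyset\ne B_z\subseteq B_u$, so $m(z)\preceq\operatorname{lca}_2(B_u)$. Each child that does not help contributes at least 1 to the right side of (1).

- *No child helps.* The right side is at least 2, and the left side is at most 2.
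- *Exactly one child $z$ helps.* The right side is at least 1. If $d_u=1$, then $m(u)$ is the lower of $m(v),m(w)$, so $m(u)\preceq m(z)$ and $u$ is good. Hence the left side is at most 1.
- *Both children help.* Then $B_u=B_v\cup B_w$ is compatible, so $\operatorname{lca}_2(B_v)$ and $\operatorname{lca}_2(B_w)$ are incomparable by (F3). The nodes $m(v)$ and $m(w)$ below them are therefore incomparable, and $d_u=0$. Both lie below $\operatorname{lca}_2(B_u)$, and hence so does $m(u)$. Thus $b_u=0$.

Now sum (1) over all internal nodes. The terms $b_u$ cancel except at the root, which gives $|D|+b_{\mathrm{root}}\le|E|$. ∎

### Step 2: small parsimony

Colour each leaf by its block of $P$. Extend the colouring to all nodes of $T_2$ so as to minimize the number of *bichromatic* edges, those whose ends have different colours. Delete these edges.

By (F1), the result is a $T_2$-convex refinement of $P$ whose cost is at most the number of deleted edges. Conversely, any $T_2$-convex refinement of cost $k$ arises by deleting $k$ edges. Giving each component the colour of its leaves then yields at most $k$ bichromatic edges. So an optimal colouring solves Step 2.

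Let $f(v,c)$ be the least number of bichromatic edges below $v$ when $v$ has colour $c$, and put $f(v)=\min_c f(v,c)$. At a leaf, $f(v,c)$ is $0$ for its own colour and $\infty$ otherwise. At an internal node,
$$f(v,c)=\sum_{w\text{ child of }v}\min\{f(w,c),\ f(w)+1\}. \tag{2}$$
Evaluating (2) and tracing back gives an optimal colouring in $O(n|P|)$ time.

Step 1 takes $O(n^2)$ time even with naive ancestor queries, so the whole algorithm takes $O(n^2)$ time. Together with Proposition 4, **this proves Theorem 1.** ∎

**Example.** Let $T_1=(((1,2),3),4)$ and $T_2=(((1,3),4),2)$. The greedy rule gives $P=\{\{1,2\},\{3,4\}\}$. These blocks overlap in $T_2$, so Step 2 splits one of them and returns a forest of cost 2. The forest $\{\{1,3,4\},\{2\}\}$ has cost 1. The analysis is therefore tight.

## 5. The LP bound: proof of Theorem 2(a)

The relaxation in [14, 17] has a variable $x_A\ge0$ for each compatible set $A$. Its value is
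$$\lambda=\min\ \sum_A x_A-1$$
subject to
$$\sum_{A\ni \ell}x_A=1\quad(\ell\in X),\qquad \sum_{A:\,v\in T_i[A]}x_A\le1\quad(v\text{ an internal node of }T_i,\ i=1,2).$$

We repeat the proof of Proposition 4 with a fractional solution in place of $F$. The only extra tool is the standard greedy colouring of subtrees of a tree (compare [11]).

**Lemma 6.** *Let $T$ be a rooted tree with leaf set $X$, and let $\mathcal M$ be a multiset of nonempty subsets of $X$. Suppose every leaf lies in exactly $N$ members, and every node lies in $T[A]$ for at most $N$ members $A$. Then $\mathcal M$ contains a $T$-convex partition of $X$ with at most $|\mathcal M|/N$ blocks.*

*Proof.* Process the members $A$ in order of nondecreasing depth of $\operatorname{lca}(A)$. If an earlier member overlaps $A$, its subtree contains $\operatorname{lca}(A)$. So at most $N-1$ earlier members overlap $A$. We can therefore place the members greedily into $N$ classes with no overlap inside a class.

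The $N$ members containing a given leaf lie in distinct classes, so every class is a partition of $X$. Take the smallest class. ∎

Take a rational optimal solution $x$ with common denominator $N$. Let $\mathcal M$ contain $Nx_A$ copies of each $A$, so that $|\mathcal M|=N(\lambda+1)$. Lemma 6 in $T_1$ gives a candidate for Step 1, and hence $\operatorname{cost}(P)\le\lambda$.

Form $\mathcal M'$ by replacing each member of $\mathcal M$ with its nonempty intersections with the blocks of $P$. By (F1), $P$ arises by deleting $\operatorname{cost}(P)$ edges of $T_1$. A member $A$ whose subtree $T_1[A]$ contains $j$ of these edges breaks into at most $j+1$ pieces. Each edge lies in at most $N$ such subtrees, so
$$|\mathcal M'|\le|\mathcal M|+N\operatorname{cost}(P).$$

The pieces of one member do not overlap in $T_1$, so by (F2) they do not overlap in $T_2$. Thus $\mathcal M'$ satisfies the hypothesis of Lemma 6 in $T_2$. The lemma gives a candidate for Step 2, and so
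$$\operatorname{cost}(Q)\le\lambda+\operatorname{cost}(P)\le2\lambda. \qquad ∎$$

In particular, the algorithm computes its own lower bound. The number $\max\{\operatorname{cost}(P),\ \operatorname{cost}(Q)-\operatorname{cost}(P)\}$ is at most $\lambda$ and at least $\operatorname{cost}(Q)/2$.

## 6. Linear time: proof of Theorem 2(b)

On a word RAM, lowest common ancestor queries take constant time after linear preprocessing [12]. These queries also decide comparability, so Step 1 takes $O(n)$ time.

For Step 2, let $S(v)=\{c: f(v,c)=f(v)\}$. In (2), the term of a child $w$ equals $f(w)$ if $c\in S(w)$, and $f(w)+1$ otherwise. This gives Fitch's rules [10].

- *Upwards.* If $v$ has children $w,w'$, then $S(v)=S(w)\cap S(w')$ when this set is nonempty. Otherwise $S(v)=S(w)\cup S(w')$.
- *Downwards.* A node $v$ takes its parent's colour if it has a parent and that colour lies in $S(v)$. Otherwise it takes any colour in $S(v)$.

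We show how to run these rules in $O(n)$ time for any number of colours.

Process $T_2$ in postorder. Store the sets $S(w)$ of processed nodes whose parents are unprocessed as consecutive segments of a single stack. An array records the topmost position of each colour. Each stack entry has a *link* to the nearest lower position with the same colour. Positions start at 1, and 0 means that no such position exists. Pushes and pops maintain the array and the links in constant time. For each segment, also record its starting position and its largest link.

At a leaf, push its colour as a new segment. At an internal node, the children's sets are the top two segments. No segment repeats a colour. So the two sets intersect exactly when the largest link of the upper segment is at least the starting position of the lower one.

- If they are disjoint, merge the two segment records in constant time.
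- If they intersect, read off the intersection from the links of the upper segment, pop both segments, and push the intersection. If the two segments had $s$ entries in total, this takes $O(s)$ time and shrinks the stack by at least $s/2$.

Only leaves increase the stack height, each by one. The upward pass therefore takes $O(n)$ time.

For the downward pass, log all changes made in the upward pass and undo them in reverse order. This visits parents before children. When $v$ is visited, $S(v)$ is the top segment, so the array tests membership in $S(v)$ in constant time. ∎

## 7. Unrooted trees: proof of Theorem 2(c)

Now let $T_1,T_2$ be unrooted trees with $n\ge3$ leaves, all of whose internal nodes have degree 3. Here $T_i|A$ is obtained from $T_i[A]$ by suppressing all nodes of degree 2, and compatibility means equality as unrooted trees. The other definitions are unchanged. OPT then equals the tree bisection and reconnection (TBR) distance [1].

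Facts (F1) and (F2), Lemma 3 and Proposition 4 do not use the root, and hold as written. Subdividing an edge does not affect convexity, so we can root $T_2$ at a subdivision node and solve Step 2 as before. It remains to solve Step 1. We use a dynamic program modelled on the one for maximum agreement subtrees [20].

Let $R$ be $T_1$ rooted at a subdivision node. For a directed edge $e=(p,q)$ of $T_2$, let $R_e$ be the component of $T_2-e$ containing $q$, rooted at $q$. Write $\bar e=(q,p)$. If $q$ is internal, let $e_1,e_2$ be the edges from $q$ to its children in $R_e$. A set $A$ *fits* $e$ if it is empty, or if it consists of leaves of $R_e$ and $R|A=R_e|A$ as rooted trees.

A *partial solution* at a node $u$ of $R$ divides the leaves below $u$ into compatible *closed blocks* and one possibly empty *open set* $A$. The subtrees spanned by the closed blocks must be disjoint from each other and from the paths joining $A$ to $u$. Define:

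- $g(u)$, the least number of closed blocks when the open set is empty;
- $h(u,e)$, the least number of closed blocks when the open set fits $e$.

Step 1 asks for a solution attaining $g(\mathrm{root})$.

At a leaf $u$ we have $g(u)=1$. Also $h(u,e)=0$ if $u$ lies in $R_e$, and $h(u,e)=1$ otherwise. If $u$ has children $v,w$, we claim that
$$g(u)=\min\Big\{g(v)+g(w),\ \ 1+\min_e\big[h(v,e)+h(w,\bar e)\big]\Big\},$$
$$\begin{aligned}h(u,e)=\min\{\,&g(u),\quad h(v,e)+g(w),\quad g(v)+h(w,e),\\ &h(u,e_1),\quad h(u,e_2),\\ &h(v,e_1)+h(w,e_2),\quad h(v,e_2)+h(w,e_1)\,\}.\end{aligned}$$
The last four terms are omitted when $e$ ends in a leaf.

*Each term is an upper bound.* Let $A_v,A_w$ be open sets at $v,w$. If they fit $e$ and $\bar e$ respectively, their union is empty or compatible, so closing it adds at most one block. If they fit $e_1$ and $e_2$ in either order, their union fits $e$. A set that fits $e_1$ or $e_2$ also fits $e$. The remaining terms are immediate.

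*The minimum for $g$ is attained.* Take an optimal solution. If no block's subtree contains $u$, the first term applies. Otherwise exactly one block $A$ does, and it has nonempty parts $A_v,A_w$ below $v,w$. The unrooted tree $T_1|A=T_2|A$ consists of $R|A_v$ and $R|A_w$ with their roots joined by an edge. This edge corresponds to a path in $T_2$. Let $e$ be any edge of that path, directed towards $A_v$. Then $A_v$ fits $e$ and $A_w$ fits $\bar e$, so the second term applies.

*The minimum for $h$ is attained.* Take an optimal solution with open set $A$. If $A$ is empty, the first term applies. Otherwise no closed block's subtree contains $u$, and one of the following holds.

- $A$ lies below a single child of $u$. The second or third term applies.
- $A$ lies within $R_{e_1}$ or within $R_{e_2}$. The fourth or fifth term applies.
- Both $u$ and the root of $R_e$ split $A$. They split it in the same way, because $A$ fits $e$. One of the last two terms applies.

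Process the nodes $u$ upwards. At each one, compute $g(u)$ and then the values $h(u,e)$ in order of increasing size of $R_e$. This takes $O(n)$ time per node. Tracing back solves Step 1 in $O(n^2)$ time in total, and Proposition 4 gives the factor 2. ∎

## References

1. B. L. Allen and M. Steel. Subtree transfer operations and their induced metrics on evolutionary trees. *Ann. Comb.* 5 (2001), 1–15.
2. M. L. Bonet, K. St. John, R. Mahindru and N. Amenta. Approximating subtree distances between phylogenies. *J. Comput. Biol.* 13 (2006), 1419–1434.
3. M. Bordewich, C. McCartin and C. Semple. A 3-approximation algorithm for the subtree distance between phylogenies. *J. Discrete Algorithms* 6 (2008), 458–471.
4. M. Bordewich and C. Semple. On the computational complexity of the rooted subtree prune and regraft distance. *Ann. Comb.* 8 (2004), 409–423.
5. D. Bryant. The splits in the neighborhood of a tree. *Ann. Comb.* 8 (2004), 1–11.
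6. Z.-Z. Chen, E. Machida and L. Wang. An improved approximation algorithm for rSPR distance. *COCOON* 2016.
7. Z.-Z. Chen, E. Machida and L. Wang. A cubic-time 2-approximation algorithm for rSPR distance. arXiv:1609.04029. See also Z.-Z. Chen, Y. Harada and L. Wang, A new 2-approximation algorithm for rSPR distance, *ISBRA* 2017.
8. J. Dempsey, L. van Iersel, M. Jones and N. Zeh. A simple 4-approximation algorithm for maximum agreement forests on multiple unrooted binary trees. arXiv:2409.08440.
9. M. Fischer and S. Kelk. On the maximum parsimony distance between phylogenetic trees. *Ann. Comb.* 20 (2016), 87–113.
10. W. M. Fitch. Toward defining the course of evolution: minimum change for a specific tree topology. *Syst. Zool.* 20 (1971), 406–416.
11. F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *J. Combin. Theory Ser. B* 16 (1974), 47–56.
12. D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.* 13 (1984), 338–355.
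13. V. Moulton and T. Wu. A parsimony-based metric for phylogenetic trees. *Adv. Appl. Math.* 66 (2015), 22–45.
14. N. Olver, F. Schalekamp, S. van der Ster, L. Stougie and A. van Zuylen. A duality based 2-approximation algorithm for maximum agreement forest. *Math. Program.* 198 (2023), 811–853. arXiv:1811.05916.
15. E. M. Rodrigues, M.-F. Sagot and Y. Wakabayashi. The maximum agreement forest problem: approximation algorithms and computational experiments. *Theoret. Comput. Sci.* 374 (2007), 91–110.
16. D. Sankoff. Minimal mutation trees of sequences. *SIAM J. Appl. Math.* 28 (1975), 35–42.
17. F. Schalekamp, A. van Zuylen and S. van der Ster. A duality based 2-approximation algorithm for maximum agreement forest. *ICALP* 2016. arXiv:1511.06000.
18. F. Shi, Q. Feng, J. You and J. Wang. Improved approximation algorithm for maximum agreement forest of two rooted binary phylogenetic trees. *J. Comb. Optim.*, published online 2015.
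19. F. Shi, Y. Peng, X. Zeng, J. Liu, Q. Feng and J. Wang. Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160.
20. M. Steel and T. Warnow. Kaikoura tree theorems: computing the maximum agreement subtree. *Inform. Process. Lett.* 48 (1993), 77–82.
21. C. Whidden and N. Zeh. A unifying view on approximation and FPT of agreement forests. *WABI* 2009, LNCS 5724, 390–402.
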